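\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Cyclic Group Actions on Acyclic and Definite $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Seifert fibered homology sphere carries a standard action of every finite cyclic group. We show that a non-free standard action never extends over an acyclic $4$-manifold, even locally linearly. For smooth extensions over rational homology balls and positive definite manifolds we give an arithmetic obstruction, which bounds the order of the group independently of the largest multiplicity. We determine exactly when it vanishes for the spheres $\Sigma(a,b,qab+1)$, and in each such case we construct a smooth extension over a simply connected positive definite manifold. This produces free actions of every order which extend.
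\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\Sigma(a_1,\dots,a_n)$ be the Seifert fibered homology sphere with pairwise coprime multiplicities $2\le a_1<\dots<a_n$, where $n\geq 3$, oriented as the link of a singularity. Put
$$A=a_1\cdots a_n,\qquad N=A\Big(n-2-\sum_i \frac1{a_i}\Big).$$
For $m\geq 2$, the subgroup $\pi=\bZ/m$ of the circle gives the \emph{standard action} on $\Sigma$, which is free exactly when $m$ is prime to $A$. Edmonds asked whether a free action can extend smoothly over a contractible $4$-manifold (see \cite{AH16}). Locally linear extensions often exist, by the work of Edmonds \cite{E87} and Kwasik and Lawson \cite{KL93}.

Anvari and Hambleton stated a negative answer for $n=3$ in \cite{AH16}, and treated non-free actions with $n=3$ in \cite{AH21}. The strongest results in the literature are those of Baraglia and Hekmati \cite{BH2}. For any $n$ and a prime $p$, they state that the standard $\bZ/p$-action does not extend smoothly
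\begin{enumerate}
\item over a $\bZ/p$-acyclic manifold, if the action is free;
\item over a $\bZ/p$-acyclic manifold, if the action is not free and
$\operatorname{rk}HF_{red}(\Sigma)>p\cdot\operatorname{rk}HF_{red}(\Sigma/\pi)$;
\item homologically trivially over a positive definite manifold with $b_1=0$, if $p\nmid A$ and $p>N$.
\end{enumerate}
The large prime case is also an ingredient in the work of Kang, Park and Taniguchi \cite{KPT} on Dehn twists.

In this paper we remove the rank hypothesis and the smoothness assumption from (2), and we lower the threshold in (3) from about $A$ to at most $\sqrt A$. It is natural to expect that no standard action of odd order extends over a positive definite manifold. We show that this is false.

\begin{definition}\label{def:pos}
A \emph{positive extension} of $(\Sigma,\pi)$ is a smooth extension of the standard action to a compact, connected, oriented $4$-manifold $W$ with $\bd W=\Sigma$, such that $b_1(W)=b_2^-(W)=0$ and $\pi$ preserves the isomorphism class of a $Spin^c$ structure $\fs$ with $c_1(\fs)^2=b_2(W)$.
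\end{definition}

By Lemma \ref{lem:auto}, the condition on $\fs$ is automatic in the following cases:
\begin{itemize}
\item[(i)] $m$ is odd and $W$ is any rational homology ball;
\item[(ii)] $m$ is prime to $|H_1(W;\bZ)|$, and either $m$ is odd or $\pi$ acts trivially on $H_2(W;\bQ)$.
\end{itemize}
In particular, every smooth extension over an acyclic manifold is positive.

Each integer $j$ has a unique expression
\begin{equation}\label{eq:normal}
j=\sum_i x_i\frac{A}{a_i}+yA,\qquad 0\le x_i<a_i,\quad y\in\bZ,
\end{equation}
and we set $\nu(j)=y+1$. Define $\tau\colon\bZ\to\bZ$ by $\tau(0)=0$ and $\tau(j+1)-\tau(j)=\nu(j)$. This is N\'emethi's tau function \cite{Ne05}, in the form given by Can and Karakurt \cite{CK14}. A \emph{minimum point} is an integer at which $\tau$ takes its least value.

\begin{thma}
Suppose that the standard action of $\bZ/m$ on $\Sigma$ has a positive extension. Then $t^m-1$ divides
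$$P_{k,k'}(t)=\sum_{k\le j<k'}\nu(j)\,t^j$$
for every pair $k<k'$ of minimum points. Moreover
$$m<\sqrt A,\qquad m<a_1\cdots a_{n-1},\qquad m\le N.$$
\end{thma}

Theorem A applies whether or not the action is free. For non-free actions on acyclic manifolds the answer is complete, and it needs no gauge theory.

\begin{thmb}
Let $p$ be a prime dividing both $m$ and $A$. The standard action of $\bZ/m$ on $\Sigma$ does not extend to a locally linear action on any compact $\bZ/p$-acyclic topological $4$-manifold with boundary $\Sigma$. In particular, no non-free standard action extends over an acyclic manifold.
\end{thmb}

Our next result shows that the obstruction in Theorem A can vanish, and that it is the only obstruction for a three-parameter family.

\begin{thmc}
Let $a,b\geq2$ be coprime and let $q\geq1$. The standard action of $\bZ/m$ on $\Sigma(a,b,qab+1)$ has a positive extension if and only if $m$ is prime to $ab$ and at least one of $a,b$ is congruent to $\pm1$ modulo $m$.

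If $m$ is prime to $ab$ and $b\equiv\epsilon \pmod m$, with $\epsilon=\pm1$, then $W$ can be built from a linear action on $B^4$ by attaching $(a-1)(b-\epsilon)/2$ two-handles which are permuted freely.
\end{thmc}

Taking $q=m$ gives free actions of every order which extend over simply connected positive definite manifolds. The spheres $\Sigma(3,m-1,3m-2)$, for $m\equiv2\pmod 3$ and $m\geq 5$, show that the first two bounds in Theorem A are asymptotically sharp up to a factor of $3$.

For the classical examples which bound, all values of $m$ are excluded. Call $(r,b,b')$ a \emph{Casson--Harer triple} if $r,b,b'\geq2$ and, for some $s\geq 1$, either $r$ is even, $s$ is odd and $\{b,b'\}=\{rs-1,rs+1\}$, or $r$ is odd and $\{b,b'\}=\{rs\pm1,rs\pm2\}$, with equal signs. In these cases $\Sigma(r,b,b')$ bounds a smooth contractible manifold \cite{CH81}.

\begin{cord}
Let $\Sigma$ be either $\Sigma(2,3,c)$, or $\Sigma(r,b,b'+qrb)$ for a Casson--Harer triple and $q\geq0$. Then no standard action on $\Sigma$ has a positive extension. In particular, none extends smoothly over an acyclic manifold, and none of odd order extends smoothly over any rational homology ball.
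\end{cord}

This includes Stern's families as listed in \cite{AH16}, for $s\geq1$, and the boundaries of rational balls found by Akbulut and Larson \cite{AL18} and \c Savk \cite{Sav20}.

\begin{remark}
We do not prove statement (1) for every $\Sigma$, and we do not use it. The examples of Theorem C contradict the intermediate result from which it is deduced in \cite{BH2}. The sign rule used for $n=3$ in \cite{AH16} also fails, already for a linear action. Both points are explained in Remarks \ref{rem:BH} and \ref{rem:AH}. We therefore regard Edmonds' question as open for the free actions which satisfy the conditions of Theorem A. For example, we cannot decide whether the $\bZ/3$-action on $\Sigma(2,7,29)$ extends smoothly over some contractible manifold.
\end{remark}

The paper is organized as follows. As in \cite{AH16}, we glue $-W$ to the negative definite resolution of $\Sigma$. In Section \ref{sec:dirac} we apply Baraglia's equivariant form of Donaldson's theorem \cite{Ba21} to the resulting closed manifold. In Section \ref{sec:cycles} we compute the Dirac indices in terms of $\tau$, and use an argument of Greene \cite{Gr13} to find a gap between minimum points. Theorem A is proved in Section \ref{sec:A}. Theorem B is proved in Section \ref{sec:ll}, by showing that a singular fiber is never slice. Section \ref{sec:ex} contains the construction for Theorem C, which uses equivariant crossing changes, and the proof of Corollary D.

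\section{Equivariant Dirac Operators}\label{sec:dirac}

\noindent\textbf{Conventions}. In this section $\pi=\bZ/m$ is a finite cyclic group, not necessarily of prime order. All actions are smooth and preserve orientation. We write $R(S^1)=\bZ[t,t^{-1}]$ and $R(\pi)=\bZ[t]/(t^m-1)$.

\medskip
Let $M$ be the star-shaped negative definite plumbing bounded by $\Sigma$, and let $\beta=b_2(M)$. We regard $M$ as an invariant neighbourhood of the exceptional curves $E_v$ in the resolution of a weighted homogeneous singularity. The circle acts holomorphically, preserves every $E_v$, and fixes the central curve $E_0$ pointwise. The action extends to a smooth projective surface $\overline M\supset M$ (see \cite{OW71}). We let $t$ be the character of the conormal bundle of $E_0$.

A \emph{cycle} is an integral combination $l$ of the $E_v$, that is, an element of $H_2(M;\bZ)$. Let $K$ be the canonical class, and put
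$$\chi(l)=-\tfrac12\, l\cdot(l+K),\qquad\text{so that}\qquad (K+2l)^2=K^2-8\chi(l).$$
The line bundle $\cO(-l)$ is equivariant, and is equivariantly trivialized away from the exceptional curves. Define
$$I(l)=\chi_{S^1}(\overline M,\cO)-\chi_{S^1}(\overline M,\cO(-l))\in\bZ[t,t^{-1}].$$
By Riemann--Roch its value at $t=1$ is $\chi(l)$. The exact sequence for restriction to $E_v$ gives
\begin{equation}\label{eq:step}
I(l+E_v)-I(l)=\chi_{S^1}\big(E_v,\cO(-l)|_{E_v}\big).
\end{equation}

Suppose that the standard action extends over $W$, with $b_1(W)=b_2^-(W)=0$. Then $\pi$ acts on the closed negative definite manifold
$$X=M\cup_\Sigma(-W).$$
Donaldson's theorem \cite{Do87} holds without any hypothesis on the fundamental group, so the intersection form of $X$ is diagonal. The forms of $M$ and $-W$ are orthogonal summands, and so they are diagonal too.

\begin{lemma}\label{lem:auto}
In cases \textup{(i)} and \textup{(ii)} of the introduction, $\pi$ preserves a $Spin^c$ structure $\fs$ on $W$ with $c_1(\fs)^2=b_2(W)$.
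\end{lemma}

\begin{proof}
Let $T\cong H_1(W;\bZ)$ be the torsion subgroup of $H^2(W;\bZ)$. The group $\pi$ acts by signed permutations on an orthonormal basis of $H^2(W;\bZ)/T$. If $m$ is odd, we can change signs so that the basis is permuted. Hence in each case the sum $c$ of the basis vectors is an invariant characteristic element, with $c^2=b_2(W)$.

The $Spin^c$ structures with $c_1\equiv c \pmod T$ form a $\pi$-invariant torsor over $T$. The obstruction to a fixed point lies in $H^1(\pi;T)$, and this group vanishes in case (ii). In case (i), $c_1$ is an equivariant map from the torsor to $T$ satisfying $c_1(\fs+x)=c_1(\fs)+2x$. The obstruction is then killed by $2$ as well as by the odd number $m$.
\end{proof}

The next result is due to Baraglia \cite{Ba21} when $m$ is prime. We include the argument for general $m$.

\begin{proposition}\label{prop:don}
Let $\pi$ act on a closed oriented $4$-manifold with $b_1=b_2^+=0$. For any equivariant $Spin^c$ structure, every character of $\pi$ has non-positive multiplicity in the index of the Dirac operator.
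\end{proposition}

\begin{proof}
Finite dimensional approximation of the monopole map \cite{BF04,Ba21} gives a pointed $(S^1\times\pi)$-map
$$f\colon (V\oplus U)^+\to(V'\oplus U)^+ .$$
Here $V$ and $V'$ are complex representations of $\pi$ whose difference is the index, $S^1$ acts on them by scalars and acts trivially on $U$, and $f$ is the identity on $U^+$.

Given a character $\psi$, take the fixed sets of the subgroup $\{(\psi(g)^{-1},g): g\in \pi\}$. We obtain an $S^1$-map $(V_\psi\oplus U^\pi)^+\to(V'_\psi\oplus U^\pi)^+$ of degree one on the $S^1$-fixed spheres. Pull back the equivariant Thom class and restrict it to the fixed sphere. This shows that $u^{\dim V_\psi}$ divides $u^{\dim V'_\psi}$ in $H^*(BS^1)=\bZ[u]$, so $\dim V_\psi\le\dim V'_\psi$.
\end{proof}

We apply this to all the characteristic vectors of maximal square at once. Baraglia \cite{Ba26} uses such a system of equations to determine the weights of equivariant line bundles on closed definite manifolds.

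\begin{proposition}\label{prop:const}
If $(\Sigma,\pi)$ has a positive extension, then $I(l)\equiv I(l')\pmod{t^m-1}$ for any two cycles $l$ and $l'$ which minimize $\chi$.
\end{proposition}

\begin{proof}
Since $\Sigma$ is an integral homology sphere, the canonical $Spin^c$ structure on $M$ and the structure $\fs$ on $-W$ determine a $\pi$-invariant $Spin^c$ structure $\fs_X$ on $X$. As $b_1(X)=0$, there is a central extension of $\pi$ by $S^1$ acting on the spinor bundles. It splits because $\pi$ is cyclic. As $H^1(M;\bZ)=0$, the resulting lift differs over $M$ from the holomorphic lift by a character, and we twist it so that the two agree.

Extend $\cO(-l)$ trivially over $-W$, and let $\ind(l)\in R(\pi)$ be the index of the Dirac operator of $\fs_X\otimes\cO(-l)$. The class $[\cO]-[\cO(-l)]$ has compact support in the interior of $M$. By excision for the equivariant index \cite{AS68}, its contribution can be computed on $\overline M$, so
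$$\ind(0)-\ind(l)=I(l)\quad\text{in } R(\pi).$$
Since $c_1(\fs)^2=b_2(W)$, the virtual dimension of $\ind(l)$ is $\big((K+2l)^2+\beta\big)/8$. The form of $M$ is diagonal, so the largest square of a characteristic vector is $-\beta$. Thus the dimension is zero when $l$ minimizes $\chi$. Proposition \ref{prop:don} then forces $\ind(l)=0$, and hence $I(l)=\ind(0)$ in $R(\pi)$.
\end{proof}

\section{Cycles on the Negative Definite Resolution}\label{sec:cycles}

Write $E_0^2=-\omega_0$, and let the $i$-th leg of the plumbing graph be given by the negative continued fraction of $a_i/\omega_i$, where $0<\omega_i<a_i$. Then
$$\omega_0-\sum_i\frac{\omega_i}{a_i}=\frac1A .$$
In the notation of \eqref{eq:normal} we have $-j\omega_i\equiv x_i\pmod{a_i}$, and therefore
\begin{equation}\label{eq:ceil}
\nu(j)=1+\omega_0j-\sum_i\Big\lceil \frac{j\omega_i}{a_i}\Big\rceil .
\end{equation}
Let $S$ be the additive monoid generated by the integers $A/a_i$. Three more properties can be read off from \eqref{eq:normal}:
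\begin{equation}\label{eq:props}
\nu(j)>0\iff j\in S,\qquad \nu(N-j)=-\nu(j),\qquad \nu(j+A/a_i)\geq\nu(j).
\end{equation}
The last one says that $\tau(k+A/a_i)-\tau(k)$ is a non-decreasing function of $k$.

Let $\phi(l)$ denote the coefficient of $E_0$ in the cycle $l$. Then $\phi(l)=-l\cdot E^*$, where the cycle $E^*$ has coefficient $A$ at the centre and $A/a_i$ at the end of the $i$-th leg. In particular $(E^*)^2=-A$. If $d_v$ is the valence of $v$, adjunction gives $K\cdot E_v=-E_v\cdot\sum_w E_w+(d_v-2)$. Hence $K\cdot E^*=1+N$, that is,
\begin{equation}\label{eq:K}
\phi(K)=-(N+1).
\end{equation}

The next lemma is the computation sequence of Laufer and N\'emethi \cite{Ne05}, with the circle weights included.

\begin{lemma}\label{lem:laufer}
For each $k\in\bZ$ there is a cycle $x(k)$, with $\phi(x(k))=k$ and $x(0)=0$, such that
\begin{enumerate}
\item $I(x(k+1))-I(x(k))=\nu(k)t^k$, so that $\chi(x(k))=\tau(k)$;
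\item $\chi(l)\geq\chi(x(k))$ whenever $\phi(l)=k$.
\end{enumerate}
Consequently the minimum points of $\tau$ are the values of $\phi$ on the cycles minimizing $\chi$, and $x(k)$ minimizes $\chi$ if $k$ is a minimum point.
\end{lemma}

\begin{proof}
Consider a leg $E_1,\dots,E_r$, with $E_i^2=-\kappa_i\le-2$. Let $\rho_i=[\kappa_i,\dots,\kappa_r]>1$, so that $\rho_i=\kappa_i-1/\rho_{i+1}$. Define the coefficients of $x=x(k)$ on this leg by
$$x_0=k,\qquad x_i=\lceil x_{i-1}/\rho_i\rceil .$$
We interpret $x_{r+1}$ and $1/\rho_{r+1}$ as zero. The inequality $x_{i-1}\le\kappa_ix_i-x_i/\rho_{i+1}$ and integrality give
$$x\cdot E_i=x_{i-1}-\kappa_ix_i+x_{i+1}\le0 .$$
Conversely, suppose that $\phi(l)=k$ and $l\cdot E_v\le0$ for all $v\neq0$. Downward induction gives $l_i\geq l_{i-1}/\rho_i$ on each leg, and so $l\geq x$.

For (1), note that $x(k+1)-x(k)$ is the sum of $E_0$ and an initial segment of each leg. We add these curves one at a time, starting at the centre and moving outwards, and use \eqref{eq:step}. On $E_0$ the bundle $\cO(-x)$ has weight $t^k$, and its degree is $\nu(k)-1$ by \eqref{eq:ceil}. So the first step contributes $\nu(k)t^k$. If the coefficient of $E_i$ increases, then
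$$x_{i-1}+1>\rho_ix_i\geq\kappa_ix_i-x_{i+1},$$
which forces $x\cdot E_i=0$. When $E_i$ is added, the current cycle therefore has intersection number $1$ with $E_i$. The bundle in \eqref{eq:step} has degree $-1$ and contributes nothing.

For (2), first observe that a cycle $y$ supported on one leg satisfies
$$2\chi(y)=\sum_i(\kappa_i-2)(y_i^2-y_i)+y_1^2+y_r^2+\sum_{i<r}(y_i-y_{i+1})^2\geq0.$$
Write $l=x+y-z$, where $y,z\geq0$ have disjoint supports in the legs. Then
$$\chi(l)-\chi(x-z)=\chi(y)-x\cdot y+z\cdot y\geq0 .$$
If $z\neq0$, the minimality of $x$ gives some $v\neq0$ with $(x-z)\cdot E_v\geq1$. Then $z\cdot E_v<0$, so $E_v$ occurs in $z$, and $\chi(x-z+E_v)\le\chi(x-z)$. Repeating this step gives $\chi(x-z)\geq\chi(x)$.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that the intersection form of $M$ is diagonal. Then there are consecutive minimum points $k<k'$ with $2\le k'-k\le\sqrt A$.
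\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_\beta$ with $e_i\cdot e_j=-\delta_{ij}$, and put $\sigma_i=\phi(e_i)$. Then $\sum\sigma_i^2=-(E^*)^2=A$. The kernel of $\phi$ is the orthogonal sum of the $n$ lattices spanned by the legs, and it contains no vector of square $-1$. After changing signs and reordering, we may therefore assume that $1\le\sigma_1\le\dots\le\sigma_\beta$.

A cycle $l$ minimizes $\chi$ exactly when $K+2l=\sum\pm e_i$. By Lemma \ref{lem:laufer}, the minimum points are the integers
$$k_0+\sum_{i\in J}\sigma_i,\qquad J\subset\{1,\dots,\beta\},$$
for some fixed $k_0$. If $\sigma_j>1+\sigma_1+\dots+\sigma_{j-1}$ for some $j$, we can take $k=k_0+\sigma_1+\dots+\sigma_{j-1}$ and $k'=k_0+\sigma_j$.

Otherwise $(\sigma_i)$ is a changemaker vector. Greene \cite[\S 5]{Gr13} showed that $\ker\phi$ then has at most two orthogonal summands, which contradicts $n\geq3$. We give his argument in the form that we need.

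We have $\sigma_1=1$, and for each $j$ every integer from $0$ to $\sigma_1+\dots+\sigma_j$ is a subset sum of $\sigma_1,\dots,\sigma_j$. Define $v_j\in\ker\phi$, for $j\geq2$, as follows. If $\sigma_j=1+\sigma_1+\dots+\sigma_{j-1}$, put
$$v_j=e_1+(e_1+\dots+e_{j-1})-e_j .$$
In the remaining case, choose $J\subset\{1,\dots,j-2\}$ with $\sum_J\sigma_i=\sigma_j-\sigma_{j-1}$, and put $v_j=\sum_Je_i+e_{j-1}-e_j$.

We claim that each $v_j$ lies in the lattice of a single leg. If not, $v_j=y+z$ with $y,z\in\ker\phi$ non-zero and $\sum y_iz_i=0$, where $y_i,z_i$ are the coordinates in our basis. If all the products $y_iz_i$ vanish, then one of $y,z$ has only non-negative coordinates, which is impossible. So some product is positive. This can only happen for $v_j$ of the first kind, with $y_1=z_1=1$. Exactly one other product is then non-zero, and it equals $-1$. It occurs at an index $i$ where $v_j$ has coordinate zero, so $i>j$. If, say, $y_i=1$, then $\phi(y)\geq1+\sigma_i-\sigma_j>0$. This contradiction proves the claim.

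The $v_j$ span $\ker\phi$ rationally, so each leg contains one of them. Taking the first in each leg, we find at least two indices $j\geq3$ for which $v_j$ is orthogonal to $v_2,\dots,v_{j-1}$. For such an index, the first $j-1$ coordinates of $v_j$ are proportional to $(\sigma_1,\dots,\sigma_{j-1})$. The last of them is $1$, so they all equal $1$. Hence $\sigma_1=\dots=\sigma_{j-1}=1$ and $\sigma_j=j-1\geq2$. At most one index has this property.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Suppose that $(\Sigma,\pi)$ has a positive extension, and let $k<k'$ be minimum points. By Lemma \ref{lem:laufer}, the cycles $x(k)$ and $x(k')$ minimize $\chi$, and
$$I(x(k'))-I(x(k))=P_{k,k'}(t).$$
Proposition \ref{prop:const} shows that $t^m-1$ divides this Laurent polynomial.

Since the form of $M$ is diagonal, we may now take $k$ and $k'$ as in Lemma \ref{lem:gap}. There is no minimum point between them, so $\nu(k)>0$ and $\nu(k'-1)<0$. The first and last coefficients of $P_{k,k'}$ are therefore non-zero, and
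$$m\le k'-1-k<\sqrt A .$$
By \eqref{eq:props} we have $k\geq0$ and $k'-1\le N$, so $m\le N$.

Finally, let $A'=a_1\cdots a_{n-1}$, and suppose that $k'-k>A'$. Then neither $k+A'$ nor $k'-A'$ is a minimum point. The function $\tau(j+A')-\tau(j)$ is then positive at $j=k$ and negative at $j=k'-A'>k$, contrary to \eqref{eq:props}. Hence $m<k'-k\le A'$. \qed

\medskip
We will also need a way to reduce one of the multiplicities.

\begin{lemma}\label{lem:surgery}
If the standard $\pi$-action on $\Sigma(a,b,c+ab)$ has a positive extension, then so does the standard $\pi$-action on $\Sigma(a,b,c)$.
\end{lemma}

\begin{proof}
The sphere $\Sigma(a,b,c+ab)$ is obtained from $\Sigma(a,b,c)$ by $(-1)$-surgery on the fiber of order $c$ (see \cite{Sa02b}). The circle action extends linearly over the $2$-handle, and gives the Seifert action at the other end of the trace $V$. We have $H_1(V;\bZ)=0$, the intersection form of $V$ is $\langle-1\rangle$, and $\pi$ acts trivially on its homology. If $W$ is a positive extension for $\Sigma(a,b,c+ab)$, then $W\cup(-V)$ is one for $\Sigma(a,b,c)$.
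\end{proof}

\section{Locally Linear Actions}\label{sec:ll}

\noindent\textbf{Conventions}. In this section $4$-manifolds are topological, and the multiplicities $a_i$ need not be in increasing order.

\medskip
The following lemma is an application of the Fox--Milnor condition, in the form which is familiar for rational concordance (see \cite{Cha07}).

\begin{lemma}\label{lem:slice}
A singular fiber of $\Sigma$ does not bound a locally flat disk in any rational homology ball with boundary $\Sigma$.
\end{lemma}

\begin{proof}
Let $C$ be the fiber of order $a_n$, and put $A'=A/a_n$. By \cite[Theorem 12.1]{EN85}, its Alexander polynomial is
$$\Delta_C(t)=\frac{(t-1)(t^{A'}-1)^{n-2}}{\prod_{i<n}(t^{A'/a_i}-1)} .$$
Let $\xi$ be a primitive root of unity of order $a_1a_2$. The numerator vanishes at $\xi$ to order $n-2$. The factors of the denominator which vanish at $\xi$ are those with $3\le i<n$, and there are $n-3$ of them. So $\xi$ is a simple root of $\Delta_C$.

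Suppose that $C$ bounds a locally flat disk in a rational homology ball. The disk has a normal bundle \cite[\S9.3]{FQ90}. Its exterior $Z$ is a rational homology circle, and $\bd Z$ is the result of $0$-surgery on $C$. There is a surjection $H_1(Z;\bZ)\to\bZ$ taking the meridian to some $d\geq1$. With the corresponding coefficients $\Lambda=\bQ[t,t^{-1}]$, the modules $H_i(Z;\Lambda)$ are torsion. Let $h\in\bQ(t)$ be the alternating product of their orders, with $H_1$ in the numerator. As in \cite{Mi62}, Poincar\'e duality and the exact sequence of $(Z,\bd Z)$ give
$$\frac{\Delta_C(t^d)}{(t^d-1)^2}\doteq h(t)\,h(t^{-1}),$$
since the left side is the same alternating product for $\bd Z$. As $h$ has real coefficients, the right side has even order at every point of the unit circle. The left side has a simple zero at each $d$-th root of $\xi$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
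The prime $p$ divides exactly one multiplicity, and the fixed set of $\bZ/p\subset\pi$ on $\Sigma$ is the corresponding singular fiber $C$. Suppose that the action extends locally linearly over a $\bZ/p$-acyclic manifold $W$. The fixed set $F$ of $\bZ/p$ is a locally flat submanifold with $\bd F=C$, and it is $\bZ/p$-acyclic by Smith theory. Thus $F$ is a connected surface with non-empty boundary and Euler characteristic $1$, so it is a disk. Since $W$ is a rational homology ball, this contradicts Lemma \ref{lem:slice}.
\end{proof}

\section{A Family of Smooth Extensions}\label{sec:ex}

We now prove Theorem C, beginning with the obstruction.

\begin{proof}[Proof of necessity in Theorem C]
By Lemma \ref{lem:surgery} we may take $q=1$. Put $c=ab+1$ and $g=(a-1)(b-1)/2$, and let $H$ be the monoid generated by $a$ and $b$. Exactly $g$ positive integers lie outside $H$, and they are all less than $ab$. Let $k=ab(g-1)$. For $0\le i<ab$ we have
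$$k+i=(g-1-i)\,ab+ci=(g-1-i+c)\,ab+c(i-ab).$$
We compare with \eqref{eq:normal}, using the first expression if $i<g$ and the second if $i\geq g$. This gives
$$\nu(k+i)=\begin{cases}1_H(i)& \text{if } 0\le i<g,\\ 1_H(i)-1&\text{if } g\le i<ab,\end{cases}$$
where $1_H$ is the indicator function of $H$. These values sum to zero, and the positive ones precede the negative ones. So $\tau(k)=\tau(k+ab)$ is the least value of $\tau$ on $[k,k+ab]$. Since $\tau(j+ab)-\tau(j)$ is non-decreasing and vanishes at $j=k$, both $k$ and $k+ab$ are minimum points. Moreover
$$P_{k,k+ab}(t)=t^k\,\frac{\Delta(t)-t^g}{1-t},$$
where
$$\Delta(t)=(1-t)\sum_{i\in H}t^i=\frac{(t^{ab}-1)(t-1)}{(t^a-1)(t^b-1)} .$$
Theorem A now gives $\Delta(t)\equiv t^g\pmod{t^m-1}$.

Suppose that a prime $p$ divides both $m$ and $a$, and let $\zeta$ be a primitive $p$-th root of unity. Then $\Delta(\zeta)=b(\zeta-1)/(\zeta^b-1)$ has norm $b^{p-1}$, so it cannot equal $\zeta^g$. By symmetry, $m$ is prime to $ab$.

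Next, multiply the congruence by $(t^a-1)(t^b-1)$ and compare coefficients. We obtain an equality of multisets modulo $m$:
$$\{0,\ ab+1,\ g+a,\ g+b\}=\{1,\ ab,\ g,\ g+a+b\}.$$
Neither $1$ nor $ab$ is zero modulo $m$, so $g\equiv0$ or $g+a+b\equiv0$. Since $2g+a+b=ab+1$, in both cases $\{g,g+a+b\}=\{0,ab+1\}$. Hence $g+a\equiv1$ or $g+b\equiv1$. If $g\equiv0$, then one of $a,b$ is congruent to $1$. If $g\equiv-a-b$, then one of them is congruent to $-1$.
\end{proof}

For the construction we use the definite cobordism associated to a crossing change, as in Cochran and Gompf \cite{CG88}, and perform the changes in free orbits. Invariant surfaces bounded by freely periodic knots have been studied by Boyle and Musyt \cite{BM21}.

\begin{proof}[Proof of sufficiency in Theorem C]
Suppose that $m$ is prime to $ab$ and that $b\equiv\epsilon\pmod m$. Let $\zeta\in\pi\subset S^1$ act on $S^3\subset\bC^2$ by $(x,y)\mapsto(\zeta^ax,\zeta^by)$. This action is free. Identify the complement of the circle $x=0$ with $S^1\times\bC$ by $(x/|x|,y/|x|)$, and consider the homotopy of closed $a$-strand braids
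$$\gamma_\theta(z)=\big(z^a,\ \theta z^b+(1-\theta)z^\epsilon\big),\qquad z\in S^1,\quad 0\le\theta\le1 .$$
It is equivariant, because $b\equiv\epsilon\pmod m$. It begins at the unknot $T(a,\epsilon)$ and ends at the positive torus knot $T(a,b)$.

A double point is a solution of $\gamma_\theta(z)=\gamma_\theta(\eta z)$ with $\eta^a=1$ and $\eta\neq1$. This equation is equivalent to
$$\frac{\theta}{1-\theta}\,z^{b-\epsilon}=-\frac{\eta^\epsilon-1}{\eta^b-1}.$$
The right side is a non-zero complex number. The left side defines a covering map $(0,1)\times S^1\to\bC^*$ of degree $b-\epsilon$. So there are $b-\epsilon$ transverse solutions for each $\eta$, and they give
$$d=(a-1)(b-\epsilon)/2$$
unordered pairs. Since the action is free, we can perturb the homotopy into general position in the quotient. It then consists of equivariant isotopies and $d$ crossing changes, which occur in free orbits. The exponent sum of the braid rises from $(a-1)\epsilon$ to $(a-1)b$, an increase of $2d$. Hence every one of the changes turns a negative crossing into a positive crossing.

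Let $C_0,\dots,C_{d/m}$ be the successive invariant knots, and let $Y_i$ be the result of $(-1/q)$-surgery on $C_i$. The group acts by translations on the boundary torus of the knot exterior, so the action extends linearly over the surgery solid torus.

A change from a negative to a positive crossing is produced by $(+1)$-surgery on a small unknot which encircles the two strands and has linking number zero with the knot. This surgery preserves the Seifert framing of the knot. Choose the $m$ small unknots for one orbit in disjoint balls permuted by $\pi$. Attaching $2$-handles along them, with framing $+1$, gives an equivariant cobordism from $Y_i$ to $Y_{i+1}$. The attaching circles have linking number zero with $C_i$ and with each other. So the intersection form of this cobordism is the $m\times m$ identity matrix, and $\pi$ permutes its basis.

The knot $C_0$ is an orbit of the circle action with weights $(a,\epsilon)$, which restricts to the given action of $\pi$. So the action on $Y_0\cong S^3$ is part of a circle action. It is therefore linear \cite{Or72}, and it extends over $B^4$. In the same way, $C_{d/m}$ is an orbit of the circle action with weights $(a,b)$. This identifies $Y_{d/m}$ with $\Sigma(a,b,qab+1)$, carrying its standard action.

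Let $W$ be the union of $B^4$ and these cobordisms. It is simply connected, and $H^2(W;\bZ)$ has an orthonormal basis of $d$ elements permuted by $\pi$. Their sum is the first Chern class of an invariant $Spin^c$ structure, and its square is $b_2(W)$.
\end{proof}

\begin{example}\label{ex:2511}
For $\Sigma(2,5,11)$ we have $N=23$. In the range $0\le j\le23$, the function $\nu$ equals $1$ at $0,10,20,22$, equals $-1$ at $1,3,13,23$, and vanishes elsewhere. The minimum points are $4,\dots,10$ and $14,\dots,20$, and the only non-zero polynomial in Theorem A is $t^{10}-t^{13}$. So only $m=3$ is possible. This free action does extend: $W$ is $B^4$ with three $2$-handles, and there is a single fixed point.

For $\Sigma(2,5,21)$ the $\bZ/3$-action is not free, and it also has a positive extension. The quotient is $\Sigma(2,5,7)$, and the reduced Floer homology groups have ranks $6$ and $2$. This is a case of Theorem B where the rank hypothesis of \cite{BH2} fails.
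\end{example}

In the next two remarks, statement numbers refer to the arXiv versions.

\begin{remark}\label{rem:BH}
Corollary 1.6 of \cite{BH2} asserts that $\delta^{(p)}_\infty(\Sigma)>\delta(\Sigma)$ for every prime $p\nmid A$, with exceptions only for $\Sigma(2,3,5)$ and $\Sigma(2,3,11)$. Here $\delta$ is half the correction term, and $\delta^{(p)}_0\geq\delta^{(p)}_1\geq\cdots$ are its equivariant refinements, with limit $\delta^{(p)}_\infty$. Statement (1) of our introduction is deduced from this assertion.

The sphere $\Sigma(2,5,11)$ bounds simply connected definite manifolds of both signs, so its $\delta$ invariant is zero. Apply the equivariant Fr{\o}yshov inequality \cite[Theorem 5.3]{BH1} to the invariant $Spin^c$ structure on the manifold $W$ of Example \ref{ex:2511}, as in the proof of \cite[Proposition 1.12]{BH2}. This gives $\delta^{(3)}_\infty\le\delta^{(3)}_0\le0$. So the corollary does not hold as stated. Our examples do not conflict with the results of \cite{BH2} for $p>N$.
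\end{remark}

\begin{remark}\label{rem:AH}
The proof in \cite{AH16} relies on Theorem 3.9 of that paper. It asserts that, for a homologically trivial action on a simply connected negative definite manifold, there is a diagonal basis in which the coefficients of each invariant $2$-sphere have a single sign.

Consider the linear action on $\bC^2$ with weights $(2,3)$, for a prime $p\geq5$. Three blow-ups at fixed points produce the chain $(-3,-1,-2)$ of invariant spheres, with classes
$$e_1-e_2-e_3,\qquad e_3,\qquad e_2-e_3 .$$
Adding a point at infinity gives a homologically trivial action on $\#^3\,\overline{\bC P}{}^2$. The coefficients of $e_2$ and $e_3$ have the same sign in the first class and opposite signs in the third. No change of signs of the basis makes both classes single-signed.
\end{remark}

\begin{proof}[Proof of Corollary D]
By Lemma \ref{lem:surgery}, the spheres $\Sigma(2,3,c)$ reduce to $\Sigma(2,3,5)$ and $\Sigma(2,3,7)$. The first is excluded because the form $-E_8$ is not diagonal. The second is excluded by Theorem A, since $N=1$. In the other cases the same lemma reduces us to $\Sigma=\Sigma(r,b,c)$, where $(r,b,c)$ is a Casson--Harer triple with $b<c$.

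We first locate a minimum point. Let $w$ be the characteristic cycle whose coefficients are all $0$ or $1$. The Neumann--Siebenmann invariant is $\bar\mu(\Sigma)=(-\beta-w^2)/8$. By a theorem of Saveliev \cite{Sa02a}, it vanishes for a Seifert homology sphere which bounds a smooth acyclic manifold. So $w^2=-\beta$. Since the form of $M$ is diagonal, $w=K+2l$ for a cycle $l$ minimizing $\chi$. By \eqref{eq:K}, one of $(N+1)/2$ and $(N+2)/2$ is a minimum point.

Now $S$ is generated by $rb$, $rc$ and $bc$. We claim that it has consecutive elements $u<u'$ with
\begin{equation}\label{eq:uu}
u+u'=N-1,\qquad u'-u\geq3 .
\end{equation}
Assume this for the moment. Since $N<A$, we have $\nu(u)=\nu(u')=1$. By \eqref{eq:props}, $\nu(u+1)=-1$, and $\nu(j)=0$ for $u+1<j<u'$. So $\tau$ is constant on $[u+2,u']$, and this interval contains the minimum point found above. It follows that $u$ and $u+2$ are minimum points, with $P_{u,u+2}=t^u(1-t)$. Theorem A then excludes every $m\geq2$. It remains to prove the claim.

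\smallskip
\emph{Case 1: $r$ is even, $b=rs-1$ and $c=rs+1$.} Give the generators $rb$, $rc$, $bc$ the weights $1$, $1$, $s$. Since $s\cdot rb\le bc\le s\cdot rc$, a sum of generators of total weight $i$ lies between $i\cdot rb$ and $i\cdot rc$. The number $h=((r-1)s-3)/2$ is a non-negative integer. Put $u=h\cdot rc$ and $u'=(h+1)rb$. Then $u+u'=N-1$ and $u'-u=r(s+2)$, and no element of $S$ lies strictly between $u$ and $u'$.

\smallskip
\emph{Case 2: $r=2h+1$, $c=b+1$, and $b=rs+1$ or $rs-2$.} Put
$$w_0=hb-r-1,\qquad w_1=w_0+h+2,\qquad u=cw_0,\qquad u'=bw_1 .$$
Then $u+u'=N-1$ and $u'-u=r+b+c$. If $b=rs+1$, then $w_0=(h-1)b+r(s-1)$ and $w_1=hrs$. If $b=rs-2$, then $hs\geq2$, and we have $w_0=r(hs-2)$ and $w_1=(h-1)c+r(s-1)$. In both cases $u,u'\in S$.

Suppose that $j=x\cdot bc+y\cdot rb+z\cdot rc$, with $x,y,z\geq0$, lies strictly between $u$ and $u'$. Put $v=bx+r(y+z)$. Then $b(v+x)\le j\le cv$, and so
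$$1\le v-w_0\le h+1-x .$$
In particular $x\le h$. Modulo $r$, the integer $v-w_0$ is congruent to $x-h+1$ if $b=rs+1$, and to $-2x$ if $b=rs-2$. In either case the displayed inequality forces $x=h$. Then $v=w_0+1=hb-r<bx$, which is impossible. This proves \eqref{eq:uu}.
\end{proof}

\end{document}
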